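\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Uad}{U_{\mathrm{ad}}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal control of a parabolic equation with hysteresis]{Optimal control of a
parabolic equation with hysteresis: strong stationarity and discontinuity of optimal controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
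We study the tracking problem for the heat equation with a spatially distributed play, stop,
Prandtl--Ishlinskii or Preisach operator in the source term. We derive an adjoint system under
arbitrary convex control constraints and, for unconstrained controls, a strong stationarity
system which is equivalent to Bouligand stationarity.

We then show that unconstrained local minimisers obey a restriction which this system does not
detect. Call a strict temporal extremum of the state profitable if storing a more pronounced
extremum in the memory would lower the cost. For almost every point in space, the optimal
control is discontinuous at every profitable extremum, and these extrema cannot form a moving
front. If they occur over a set of positive measure, the time regularity exponent of the control
is exactly $1/2$, and for smooth targets the cost has no growth of order less than four. In
particular, quadratic growth fails. This happens for smooth data and arbitrarily weak hysteresis.
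\end{abstract}

\maketitle

\section{Introduction and Problem formulation}

This article deals with a parabolic control problem in which a hysteresis operator acts at every
point of the domain. We ask which optimality system its local minimisers satisfy, and what they
look like.

For a bounded domain $\Omega\subset\R^n$, $n\ge1$, with boundary $\Gamma$, we write
$\Omega_T=\Omega\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. The problem is to minimise
\begin{equation}\label{cost}
J(u)=\frac12\|y-y_d\|_{L^2(\Omega_T)}^2+\frac\nu2\|u\|_{L^2(\Omega_T)}^2
\end{equation}
over a closed convex set $\Uad\subset L^2(\Omega_T)$, where $y=Su$ solves
\begin{subequations}\label{Problem}
\begin{alignat}{2}
y_t-\Delta y&=u+\cW[y],&\qquad&\text{in}\quad\Omega_T,\\
\mathcal{B}[y]&=0,&\qquad&\text{on}\quad\Gamma_T,\\
y(\cdot,0)&=y_0,&\qquad&\text{on}\quad\Omega.
\end{alignat}
\end{subequations}
The symbol $\mathcal{B}$ stands for Dirichlet, Neumann or mixed boundary conditions, and
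\[
\cW[y](x,t)=\cV[y(x,\cdot)](t)
\]
with a scalar hysteresis operator $\cV$ of Preisach type, see Section \ref{sec:2}.

To see what one might expect, let $\cV$ be a play operator and omit the control constraints.
Suppose that at each $x$ the state pushes the play upwards until a time $\tau(x)$, and that the
play rests afterwards, storing the peak. A formal calculation gives $\nu u+p=0$ and
\begin{equation}\label{formal}
\begin{split}
-p_t-\Delta p&=y-y_d+p\,\one_{\{t<\tau(x)\}}+\gamma(x)\,\delta_{t=\tau(x)},\\
\gamma(x)&=\int_{\tau(x)}^Tp(x,t)\,dt .
\end{split}
\end{equation}
The number $\gamma(x)$ is the marginal cost of the stored peak. We call the reversal at
$(x,\tau(x))$ \textbf{profitable} if $\gamma(x)<0$. Where $\nabla\tau\neq0$, diffusion turns the
surface measure in \eqref{formal} into a mere kink of $p$. Thus \eqref{formal} suggests a
Lipschitz continuous control together with a smoothly moving front of reversals.

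This picture has two defects. First, an optimal state may return to an earlier extremum or
remain there. Then $S$ need not be differentiable, and \eqref{formal} has to be replaced by a
system of inequalities. Second, as we shall prove, a moving front of profitable reversals is
never optimal, even when it solves \eqref{formal} exactly.
\medskip

Weak differentiability of scalar hysteresis operators was established in \cite{BK} and \cite{B}.
From these results, Brokate, Fellner and Lang-Batsching \cite{BFL} deduced that $S$ is Bouligand
and Newton differentiable. They named optimality conditions and semismooth Newton methods as
prospective applications. Optimality conditions for ordinary differential equations with
hysteresis go back to Brokate \cite{B87}, see also \cite{BK13}; in that setting, jumps of adjoint
variables are a familiar phenomenon. M\"unch \cite{Mun} treats reaction-diffusion systems with a
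single stop operator which acts on a scalar functional of the state, and \cite{SWW} treats a
rate-independent evolution in a Sobolev space. Both papers proceed by regularisation. A
multiplier system which is \emph{equivalent} to the nonnegativity of all directional derivatives
is called a strong stationarity system. Such systems are known, for instance, for the obstacle
problem \cite{MP} and for nonsmooth semilinear parabolic equations \cite{MS}. The result closest
to our first order theory is that of Brokate and Christof \cite{BC}, who obtained strong
stationarity for one scalar stop operator without a space variable. We are not aware of an
earlier optimality system for \eqref{cost}--\eqref{Problem}, nor of results on the singularities
of its solutions.
\medskip

Our results are summarised in the following statement. The precise versions are Theorems
\ref{adjoint}, \ref{strong}, \ref{main} and \ref{weak}; the main one is Theorem \ref{main}.
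\medskip

\noindent\textbf{Theorem} (Optimality conditions and singularities).
{\itshape
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item Every local minimiser satisfies an adjoint system with a measure as source. Without
control constraints, it satisfies a strong stationarity system.
\item Let $\bar u$ be an unconstrained local minimiser. After removing a null set of points $x$,
the control $\bar u$ is discontinuous at every profitable reversal, and these reversals form a
set of parabolic Hausdorff dimension at most $n$.
\item If profitable reversals occur for a set of points $x$ of positive measure, then $\bar u$
has every time regularity below $1/2$ and none above $1/2$. If moreover $y_d$ is smooth in time,
then no inequality
\[
J(u)\ge J(\bar u)+c\,\|u-\bar u\|^\theta_{L^2(\Omega_T)},\qquad c>0,\quad\theta<4,
\]
holds near $\bar u$.
\item There are smooth data for which all global minimisers are as in \textup{(c)}, however
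weak the hysteresis is.
\end{enumerate}}
\medskip

For comparison, a time slice has parabolic dimension $n$, and a moving front has parabolic
dimension $n+1$.

\begin{rem}
We make no assumption on the number of reversals, on transversality or on the structure of the
contact sets. Part (b) extends to controls acting on a subdomain (Remark \ref{local}), but we do
not prove it under pointwise control bounds.
\end{rem}

The theorem bears on both applications named in \cite{BFL}.

-- It supplies the optimality conditions. In the unconstrained case they contain all the
information carried by the Bouligand derivative.

-- It shows that this information misses an essential feature of minimisers. There are strongly
stationary Lipschitz controls with a moving profitable front (Example \ref{spurious}), but no
such control is locally optimal, not even in $L^\infty$.

-- In the situation (c), no second order sufficient condition which implies quadratic growth in
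$L^2$ can hold. The error bound underlying the local convergence theory of semismooth Newton
methods fails for the optimality system as well (Remark \ref{newton}).
\medskip

We proceed as follows. Section \ref{sec:2} describes the derivative of the hysteresis operator
and the mapping $S$. Section \ref{sec:3} states three parabolic regularity results, whose proofs
are deferred to Section \ref{sec:Reg}. The optimality systems are derived in Section
\ref{sec:adj}, and the main theorem is proved in Section \ref{sec:main}. Section \ref{sec:ex}
contains the examples.

\section{The hysteresis operator and the control-to-state mapping $S$}\label{sec:2}

We write $\|v\|_{\infty,t}=\max_{[0,t]}|v|$ and $C_0=\{\eta\in C[0,T]:\eta(0)=0\}$.

For $\rho>0$ and $v\in C[0,T]$, the output $w=\cP_\rho[v]$ of the play operator is the unique
continuous function with the following properties: $|v-w|\le\rho$; $w(0)$ is the point of
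$[v(0)-\rho,v(0)+\rho]$ nearest to $0$; $w$ is nondecreasing on intervals where $v-w>-\rho$, and
nonincreasing on intervals where $v-w<\rho$. Consequently
\begin{equation}\label{runmax}
w(b)=\begin{cases}
\max\{w(a),\max_{[a,b]}v-\rho\}&\text{if $v-w>-\rho$ on $[a,b]$},\\
\min\{w(a),\min_{[a,b]}v+\rho\}&\text{if $v-w<\rho$ on $[a,b]$}.
\end{cases}
\end{equation}
We set $\cP_0[v]=v$. The play is odd, commutes with increasing homeomorphisms of $[0,T]$, does
not increase the oscillation on any interval, and satisfies
\begin{equation}\label{playlip}
\|\cP_\rho[v]-\cP_{\tilde\rho}[\tilde v]\|_{\infty,t}\le\|v-\tilde v\|_{\infty,t}+|\rho-\tilde\rho| ;
\end{equation}
see \cite{BS,Vis} for these standard facts.

\begin{ass}[Assumptions on $\cV$]\label{ass:V}
We have
\[
\cV[v](t)=\int_{[0,\infty)}g\bigl(\rho,\cP_\rho[v](t)\bigr)\,d\kappa(\rho),
\]
where $\kappa$ is a finite positive Borel measure and $g$ is a Borel function which is $C^1$ in
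its second argument. The derivative $g'$ with respect to this argument and the function
$g(\cdot,0)$ are bounded.
\end{ass}

This covers the play, the stop $\cP_0-\cP_\rho$, Prandtl--Ishlinskii operators with a finite
signed weight, and Preisach operators whose density is continuous and dominated by an integrable
function of $\rho$. With $L=\kappa([0,\infty))\sup|g'|$ we have
\begin{equation}\label{Wlip}
|\cW[y]-\cW[\tilde y]|(x,t)\le L\,\|y(x,\cdot)-\tilde y(x,\cdot)\|_{\infty,t}.
\end{equation}

\begin{ass}[Assumptions on the data]\label{ass:D}
$\Omega$ is a bounded Lipschitz domain, $\Gamma_D\subset\Gamma$ is closed, and $V$ is the
closure in $H^1(\Omega)$ of the smooth functions which vanish near $\Gamma_D$. Moreover $\nu>0$,
$y_0\in V\cap C^2(\overline\Omega)$, $y_d\in L^\infty(\Omega_T)$, and
$\Uad\subset L^2(\Omega_T)$ is nonempty, closed and convex.
\end{ass}

Both assumptions are in force throughout the paper.

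\subsection*{The memory of the play.}\hfill\\
Fix $v\in C[0,T]$. For $\rho>0$, $t\in(0,T]$ and $w=\cP_\rho[v]$ we define
\begin{align*}
\sigma(\rho,t)&=\min\{s\in[0,t]:\text{$w$ is constant on $[s,t]$}\},\\
Z^\pm(\rho,t)&=\{s\in[\sigma(\rho,t),t]:v(s)-w(s)=\pm\rho\}.
\end{align*}
If $\sigma>0$, then $\sigma\in Z^+\cup Z^-$. For $\rho=0$ we set $\sigma=t$ and
$Z^\pm=\emptyset$. The compact set $Z=Z^+\cup Z^-\cup\{\sigma\}$ consists of the times which the
play remembers. For compact $K\subset(0,T]$ let
\begin{equation}\label{defG}
G^\pm(K)=\bigl\{(\rho,t):\text{$Z^\mp\cap(s,t]\subset K$ for some
$s\in K\cap(Z^\pm\cup\{\sigma\})$}\bigr\}.
\end{equation}
By the next lemma, $G^+(K)$ is the set of $(\rho,t)$ at which the play rises when $v$ is raised
on $K$, and $G^-(K)$ is the set at which it falls when $v$ is lowered on $K$. The existence of
the derivative and the local representation by maxima and minima used in the proof are due to
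Brokate and Krej\v{c}\'{\i} \cite{BK}.

\begin{lem}\label{deriv}
For $\eta\in C_0$ the limit
\[
D\eta(\rho,t)=\lim_{\lambda\downarrow0}\frac{\cP_\rho[v+\lambda\eta](t)-\cP_\rho[v](t)}{\lambda}
\]
exists. For all $a>0$ and $\varphi\in C_0$,
\begin{gather}
\{D\eta\ge a\}=G^+(\{\eta\ge a\}),\qquad\{D\eta\le-a\}=G^-(\{\eta\le-a\}),\label{levels}\\
\min_{Z}\varphi\le D(\eta+\varphi)-D\eta\le\max_{Z}\varphi.\label{between}
\end{gather}
\end{lem}

\begin{proof}
The case $\rho=0$ is trivial. Fix $\rho>0$ and $t$. Choose disjoint compact intervals
$I_1<\dots<I_m$ in $[0,t]$ whose interiors relative to $[0,t]$ cover $Z^+\cup Z^-$, such that
each $I_i$ is either \emph{upper} (it meets $Z^+$, and $v-w>-\rho$ on it) or \emph{lower} (it
meets $Z^-$, and $v-w<\rho$ on it). If $\sigma>0$, then $I_1$ extends to the left of $\sigma$.
By the minimality of $\sigma$, we have there $w<w(t)$ if $I_1$ is upper, and $w>w(t)$ if it is
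lower. Hence on an upper interval $v$ has the maximum $w(t)+\rho$, attained exactly on
$Z^+\cap I_i$. The symmetric statement holds on lower intervals. Set
\[
e_i(h)=\max_{I_i}(v+h)-\max_{I_i}v\quad\text{resp.}\quad e_i(h)=\min_{I_i}(v+h)-\min_{I_i}v .
\]
Let $h\in C_0$ be small. By \eqref{playlip}, the strict inequalities on the intervals $I_i$
persist for $v+h$, and $\cP_\rho[v+h]$ is constant on each component of the rest of
$[\sigma,t]$. Thus \eqref{runmax} gives $\cP_\rho[v+h](t)-w(t)=\omega_m$, where
\begin{equation}\label{rec}
\omega_i=\begin{cases}\max\{\omega_{i-1},e_i(h)\},&\text{$I_i$ upper},\\
\min\{\omega_{i-1},e_i(h)\},&\text{$I_i$ lower},\end{cases}
\qquad
\omega_0=\begin{cases}0,&\sigma=0,\\e_1(h),&\sigma>0.\end{cases}
\end{equation}
As $\lambda\downarrow0$, the quotient $e_i(\lambda\eta)/\lambda$ tends to
$\max_{Z^+\cap I_i}\eta$ resp.\ $\min_{Z^-\cap I_i}\eta$. So $D\eta$ results from \eqref{rec}
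with these entries, and in both cases we may start from $\omega_0=\eta(\sigma)$. The result is
at least $a$ if and only if $\omega_0$ or some upper entry is at least $a$, and so are all later
lower entries. This proves the first identity in \eqref{levels}; the second is symmetric.
Finally, the recursion is monotone in $\eta|_Z$ and commutes with the addition of constants,
which gives \eqref{between}.
\end{proof}

As a pointwise limit, $D\eta(\rho,t)$ is a Borel function of $(v,\eta,\rho,t)$. By
\eqref{levels}, the sets $G^\pm(K)$ are Borel sets. The symbol $\iint$ will always denote
integration with respect to $d\kappa(\rho)\,dt$.

A narrow spike near a peak of $v$ can raise the peak without changing $v$ at the peak time. The
derivative $D$ does not see this effect; the following lemma does.

\begin{lem}[Spikes]\label{spike}
Let $\tau$ be an interior point of a compact interval $I\subset(0,T)$ and the only maximum point
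of $v$ on $I$. Let $\pi\in L^1(0,T)$ and $q(\rho,t)=\pi(t)g'(\rho,\cP_\rho[v](t))$. Then, for
$h\in C_0$ with $h\ge0$,
\[
\int_0^T\pi\,(\cV[v+h]-\cV[v])\,dt
=\Bigl(\max_I(v+h)-v(\tau)\Bigr)\iint_{G^+(\{\tau\})}q+o(\|h\|_\infty)
\]
as $\|h\|_\infty\to0$ and the support of $h$ shrinks to $\tau$.
\end{lem}

\begin{proof}
Take such a sequence $h_k$ and put $a_k=\max_I(v+h_k)-v(\tau)\in[0,\|h_k\|_\infty]$. By
\eqref{playlip} and dominated convergence, it suffices to show for fixed $\rho$ and $t\ne\tau$
that
\[
\cP_\rho[v+h_k](t)-\cP_\rho[v](t)=a_k\one_{G^+(\{\tau\})}(\rho,t)\qquad\text{for large $k$.}
\]
Both sides vanish if $t<\tau$ or $\rho=0$. Let $t>\tau$ and $\rho>0$. Then $\tau\notin Z^-$,
since otherwise $v\ge v(\tau)$ on $[\tau,t]$. As $h_k\ge0$, all entries $e_i(h_k)$ in \eqref{rec}
vanish for large $k$, with one exception: if $\tau\in Z^+$, the entry of the upper interval
containing $\tau$ equals $a_k$. This entry survives the recursion precisely when no lower
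interval follows.
\end{proof}

\subsection*{The control-to-state mapping.}\hfill\\
Let $H=L^2(\Omega_T)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We realise
$\Delta$ as the self-adjoint operator with form domain $V$, and put
\begin{gather*}
\cL=\partial_t-\Delta,\qquad\cL^*=-\partial_t-\Delta,\qquad X=L^2(\Omega;C_0),\\
Y=H^1(0,T;L^2(\Omega))\cap L^2(0,T;D(\Delta)),\qquad Y_0=\{d\in Y:d(\cdot,0)=0\}.
\end{gather*}
The map $\cL:Y_0\to H$ is an isomorphism. The embedding $Y_0\subset X$ is dense. It is compact,
because $Y_0\subset H^1(\Omega_T)$ and $\|d\|_X^2\le2\|d\|\|d_t\|$. The elements $\mu\in X^*$ are
the weakly star measurable families $(\mu_x)_{x\in\Omega}$ of signed measures on $(0,T]$ whose
total variations $\|\mu_x\|$ lie in $L^2(\Omega)$.

Given a state $y$, an index $x$ on $D$, $Z$ or $G^\pm$ refers to the input $v=y(x,\cdot)$. For
$d\in X$ we define
\[
\cW'[y;d](x,t)=\int g'\bigl(\rho,\cP_\rho[y(x,\cdot)](t)\bigr)\,D_x[d(x,\cdot)](\rho,t)\,d\kappa(\rho).
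\]
The following facts are essentially contained in \cite[Section X.1]{Vis} and \cite{BFL}.

\begin{thm}\label{well}
The mapping $S:H\to Y$ is well defined and Lipschitz continuous. For $y=Su$ and $h\in H$, the
first order problem
\begin{equation}\label{fop}
\cL d=h+\cW'[y;d],\qquad d\in Y_0,
\end{equation}
has a unique solution $d=S'(u;h)$, which is Lipschitz continuous in $h$. Both $S$ and
$S'(u;\cdot)$ map weakly convergent sequences to sequences converging in $L^2(\Omega;C[0,T])$ to
the corresponding solution. The functional $J$ attains its minimum on $\Uad$ and has the
directional derivatives
\[
J'(u;h)=(y-y_d,S'(u;h))+\nu(u,h).
\]
\end{thm}

\begin{proof}
By \eqref{between}, the operator $\cW'[y;\cdot]$ satisfies \eqref{Wlip} as well. Hence the
contraction principle on short time intervals gives unique solvability and Lipschitz dependence
for \eqref{Problem} and for \eqref{fop}. The compactness of $Y_0\subset X$ and uniqueness yield
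the assertion on weakly convergent sequences, and with it the existence of a minimiser. The
quotients $(S(u+\lambda h)-Su)/\lambda$ are bounded in $Y_0$. By Lemma \ref{deriv}, \eqref{Wlip}
and dominated convergence, each of their limit points in $X$ solves \eqref{fop}.
\end{proof}

\section{Auxiliary parabolic estimates for measure-valued sources}\label{sec:3}

The adjoint equation will have a source which is a measure in time at every point $x$. This
section collects the regularity results which we need in that situation. They do not involve
hysteresis and are proved in Section \ref{sec:Reg}.

\begin{lem}[Parabolic regularity I]\label{rega}
Let $y\in Y$, $p\in H$ and $\varsigma\in X^*$ satisfy $(p,\cL d)=\langle\varsigma,d\rangle$ for
all $d\in Y_0$. Put $F(x)=\|y(x,\cdot)\|_{\infty}+\|p(x,\cdot)\|_{L^2(0,T)}$ and assume that, for
a.e.\ $x$,
\[
|y(x,0)|\le c_0,\qquad\|\cL y(x,\cdot)\|_{L^2(0,T)}+\|\varsigma_x\|\le c_0+c_1F(x).
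\]
Then, for every $\ell<\infty$,
\[
\|y\|_{L^\infty(\Omega_T)}+\|p\|_{L^\infty(\Omega;L^\ell(0,T))}
\le C(c_1,\ell)\bigl(c_0+\|F\|_{L^2(\Omega)}\bigr).
\]
\end{lem}

For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. These cylinders are the balls of the
parabolic metric, and $\dim$ denotes the Hausdorff dimension for this metric. We write $\avg$
for mean values. A point $z\in\Omega_T$ is called a \textbf{continuity point} resp.\ a
\textbf{H\"older point} of a function $f$, with value $c$, if for $r\to0$
\[
\|f-c\|_{L^\infty(Q_r(z))}\to0\quad\text{resp.}\quad
\avg_{Q_r(z)}|f-c|=O(r^\alpha)\ \text{ for some $\alpha>0$.}
\]
We say that $f$ has \textbf{time regularity} $\beta$ if
$\|f(\cdot,\cdot+s)-f\|_{L^2(Q)}=O(|s|^\beta)$ as $s\to0$, for every compact $Q\subset\Omega_T$.

\begin{lem}[Parabolic regularity II]\label{regb}
Let $y$ be continuous on $\Omega_T$ with $\cL y\in L^\ell(\Omega_T)$ for all $\ell<\infty$. Let
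$(x,t)$ be a continuity point or a H\"older point of $\cL y$, with value $c$. Then there are
$b\in\R^n$ and symmetric matrices $A_r$ such that, as $r\to0$,
\[
y(x+\xi,t+s)=y(x,t)+b\cdot\xi+\tfrac12\xi\cdot A_r\xi+(c+\tr A_r)s+o(r^2)
\]
uniformly for $|\xi|\le r$, $|s|\le r^2$. At a H\"older point, $A_r$ is bounded.
\end{lem}

\begin{lem}[The singular set]\label{regc}
Let $p\in L^\infty(\Omega;L^\ell(0,T))$ for all $\ell<\infty$, and let $\cL^*p=\varsigma$ in the
sense of distributions, where $\varsigma\in X^*$ and $\|\varsigma_x\|$ is essentially bounded.
Let $\Sigma\subset\Omega_T$ be the set of points which are not H\"older points of $p$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item We have $\dim\Sigma\le n$, and $p$ has every time regularity $\beta<1/2$.
\item If $p$ has a time regularity $\beta>1/2$, then the projection of $\Sigma$ onto $\Omega$ is
a null set.
\end{enumerate}
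\end{lem}

\section{The adjoint problem}\label{sec:adj}

A control $u\in\Uad$ is \textbf{Bouligand stationary} if $J'(u;\tilde u-u)\ge0$ for all
$\tilde u\in\Uad$. Every local minimiser has this property. For $y=Su$, the \textbf{adjoint
equation} for a pair $(p,\mu)\in H\times X^*$ reads
\begin{equation}\label{adj}
(p,\cL d)=(y-y_d,d)+\langle\mu,d\rangle\qquad\text{for all $d\in Y_0$.}
\end{equation}
This is the weak form of $-p_t-\Delta p=y-y_d+\mu$, $\mathcal{B}[p]=0$, $p(\cdot,T)=0$. We set
\[
q_x(\rho,t)=p(x,t)\,g'\bigl(\rho,\cP_\rho[y(x,\cdot)](t)\bigr).
\]

\subsection*{Convex control constraints.}\hfill\\
The first result says that $\mu_x$ arises by sending the mass $q_x(\rho,t)$ backwards in time to
the set $Z_x(\rho,t)$. A condition of this kind was obtained in \cite{GWW} for ordinary
differential equations with state suprema.

\begin{thm}\label{adjoint}
Let $u\in\Uad$ be Bouligand stationary. Then there is a solution $(p,\mu)$ of \eqref{adj} such
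that $(\nu u+p,\tilde u-u)\ge0$ for all $\tilde u\in\Uad$ and, for a.e.\ $x$,
\begin{equation}\label{weakmult}
\int\eta\,d\mu_x\le\iint\max_{s\in Z_x(\rho,t)}\bigl(q_x(\rho,t)\,\eta(s)\bigr)
\qquad\text{for all $\eta\in C_0$.}
\end{equation}
\end{thm}

The integrand is measurable: for $\rho>0$ the time $\sigma$ is lower semicontinuous in
$(v,\rho,t)$, so that $Z$ has a Borel graph and compact values. If almost all sets $Z_x(\rho,t)$
are singletons, then \eqref{weakmult} says that $\mu_x$ is the image of $q_x\,d\kappa\,dt$ under
$\sigma$, restricted to $(0,T]$. In particular, we recover \eqref{formal}.

\begin{proof}
Let $\mathcal K$ be the closed convex cone generated by $\Uad-u$, so that $J'(u;\cdot)\ge0$ on
$\mathcal K$. By Theorem \ref{well}, the functional
\[
(y-y_d,S'(u;h+e))+\nu(u,h)+\tfrac12\|h\|^2+\tfrac k2\|e\|^2
\]
is bounded below by $-C\|e\|+\frac12\|h\|^2+\frac k2\|e\|^2$ on $\mathcal K\times H$, and it has
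a minimiser $(h_k,e_k)$ there. The minimum is nonpositive. Hence $p_k=-ke_k$ is bounded in $H$,
and $h_k\to0$ as $k\to\infty$.

We now use $h\in\mathcal K$ and $d=S'(u;h+e)\in Y_0$ as independent variables, so that
$e=\cL d-\cW'[y;d]-h$. Varying $h$ gives $(\nu u+h_k+p_k,h)\ge0$ for all $h\in\mathcal K$.
Varying $d$ in a direction $\varphi\in Y_0$ and using \eqref{between} gives
\begin{equation}\label{pk}
(p_k,\cL\varphi)-(y-y_d,\varphi)\le
\int_\Omega\iint\max_{s\in Z_x}\bigl(q^k_x\,\varphi(x,s)\bigr)\,dx\le C\|\varphi\|_X,
\end{equation}
where $q^k$ is formed with $p_k$. Thus the $p_k$ are images of a bounded subset of $X^*$ under
the adjoint of the compact operator $\cL^{-1}:H\to X$. A subsequence converges in $H$ to some
$p$, and both inequalities pass to the limit. The left side of \eqref{pk} then extends to an
element $\mu\in X^*$. We obtain \eqref{weakmult} by taking $\varphi=\one_E(x)\eta(t)$, with $E$
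measurable and $\eta$ from a countable dense subset of $C_0$.
\end{proof}

\subsection*{Strong stationarity.}\hfill\\
Without constraints, \eqref{weakmult} can be sharpened to the condition that, for a.e.\ $x$,
\begin{equation}\label{core}
\iint_{G_x^-(K)}q_x\ \le\ \mu_x(K)\ \le\ \iint_{G_x^+(K)}q_x
\qquad\text{for all compact $K\subset(0,T]$.}
\end{equation}

\begin{thm}\label{strong}
Let $u,f\in H$. Then $J'(u;h)\ge(f,h)$ holds for all $h\in H$ if and only if there is a pair
$(p,\mu)$ which satisfies \eqref{adj}, \eqref{core} and $\nu u+p=f$. In this case
$\|\mu_x\|\le L\|p(x,\cdot)\|_{L^1(0,T)}$ for a.e.\ $x$.

In particular, for $\Uad=H$, Bouligand stationarity is equivalent to the \textbf{strong
stationarity system} consisting of \eqref{adj}, \eqref{core} and $\nu u+p=0$.
\end{thm}

As in \cite{MP}, the proof exploits that there are enough controls to reach all variations of
the state. The passage to sets parallels the description of the core of a cooperative game as a
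Fr\'echet superdifferential, see \cite{AK} and the references there.

\begin{proof}
Put $p=f-\nu u$. Since $d\mapsto\cL d-\cW'[y;d]$ is a bijection from $Y_0$ onto $H$, the
inequality for $J'$ is equivalent to
\[
(p,\cL d)-(y-y_d,d)\le(p,\cW'[y;d])\qquad\text{for all $d\in Y_0$.}
\]
The right side is continuous on $X$ and bounded by $C\|d\|_X$. As in the previous proof, this
inequality therefore holds if and only if \eqref{adj} holds with some $\mu\in X^*$ such that,
for a.e.\ $x$,
\begin{equation}\label{subd}
\int\eta\,d\mu_x\le\iint q_x\,D_x\eta\qquad\text{for all $\eta\in C_0$.}
\end{equation}
The bound for $\|\mu_x\|$ follows from \eqref{subd}. It remains to show that \eqref{subd} and
\eqref{core} are equivalent for fixed $x$.

Given $K$, choose $\eta\in C_0$ with $0\le\eta\le1$ and $\{\eta=1\}=K$. By \eqref{levels},
$D(\pm\eta^i)=\pm|D(\pm\eta)|^i\to\pm\one_{G^\pm(K)}$ as $i\to\infty$. So \eqref{subd} implies
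\eqref{core}. Conversely, \eqref{levels} gives for every $\eta\in C_0$
\[
D\eta=\int_0^\infty\bigl(\one_{G^+(\{\eta\ge a\})}-\one_{G^-(\{\eta\le-a\})}\bigr)\,da ,
\]
and integrating \eqref{core} over the level sets of $\eta$ yields \eqref{subd}.
\end{proof}

Piecewise linear functions are dense in $C_0$. The proof therefore shows that it suffices to
verify \eqref{core} for finite unions of compact intervals.

For a single play, \eqref{core} reduces to pointwise sign conditions. They are the distributed
counterpart of the system in \cite{BC}.

\begin{cor}\label{play}
Let $\kappa=\delta_\rho$ with $\rho>0$. Fix $x$, let $v=y(x,\cdot)$, and put
\begin{align*}
O^\pm&=\{s\in(0,T]:\text{$\sigma(\rho,s)=s$ or $v(s)-\cP_\rho[v](s)=\pm\rho$}\},\\
\zeta(s)&=\int_s^Tq_x(\rho,t)\,dt-\mu_x([s,T]).
\end{align*}
Then \eqref{core} holds at $x$ if and only if, for both signs,
\begin{equation}\label{signs}
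\pm\zeta\ge0\quad\text{on $O^\pm$},\qquad\pm\mu_x\ge0\quad\text{on $(0,T]\setminus O^\mp$}.
\end{equation}
\end{cor}

\begin{proof}
Definition \eqref{defG} can be rephrased as follows: $t\in G^\pm(K)$ if and only if there is
$s\in K\cap O^\pm$ with $s\le t$ and $O^\mp\cap(s,t]\subset K$. Indeed, if such an $s$ is smaller
than $\sigma(\rho,t)$, it can be replaced by $\sigma(\rho,t)$. Hence $G^\pm([s,T])=[s,T]$ for
$s\in O^\pm$, and $G^\mp(K)=\emptyset$ if $K$ misses $O^\mp$. So \eqref{core} implies
\eqref{signs}.

Conversely, assume \eqref{signs}. Let $K$ be a finite union of compact intervals and $G=G^+(K)$.
The set $K\setminus G$ misses $O^+$, and $G\setminus K$ misses $O^-$. Thus
$\mu_x(K)\le\mu_x(G)$. Starting from $R_0'=(0,T]$, define
\begin{align*}
R_i&=\textstyle\bigcup\{[s,T]:s\in R_{i-1}'\cap O^+\cap K\},\\
R_i'&=\textstyle\bigcup\{[s,T]:s\in(R_i\cap O^-)\setminus K\}.
\end{align*}
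These nested intervals are empty after finitely many steps, and $G$ is the disjoint union of the
sets $R_i\setminus R_i'$. The measure $q_x\,dt-\mu_x$ gives nonnegative mass to $R_i$ and
nonpositive mass to $R_i'$. Hence $\mu_x(G)\le\int_Gq_x\,dt$. This is the upper bound in
\eqref{core}; the lower bound is symmetric.
\end{proof}

\section{Discontinuity of optimal controls}\label{sec:main}

In this section $\Uad=H$. We call $\bar u$ a \textbf{weak local minimiser} if there is
$\delta_0>0$ such that $J(\bar u)\le J(\bar u+h)$ whenever
$\|h\|_{L^\infty(\Omega_T)}\le\delta_0$. This includes local minimisers in $H$ and in the control
space used in \cite{BFL}.

Bounded functions are dense in $H$, so such a control is Bouligand stationary. By Theorem
\ref{strong}, the state $y=S\bar u$ and $p=-\nu\bar u$ satisfy the strong stationarity system.
Lemma \ref{rega} with $\varsigma=\mu+y-y_d$ yields
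\begin{equation}\label{apriori}
y\in L^\infty(\Omega_T),\qquad p\in L^\infty(\Omega;L^\ell(0,T))\quad\text{for all $\ell<\infty$.}
\end{equation}
In particular, Lemma \ref{regc} applies to $p$. By local parabolic estimates \cite{LSU}, $y$ is
H\"older continuous on $\Omega'\times[0,T]$ for every $\Omega'\Subset\Omega$, and hence so is
$\cW[y]$. It follows that $\bar u$, $p$ and $\cL y$ have the same continuity points and the same
H\"older points. We fix a representative of $p$ for which $\|p(x,\cdot)\|_{L^1(0,T)}$ is bounded
in $x$.

A point $(x,\tau)\in\Omega_T$ is a \textbf{profitable reversal} if $\tau$ is a strict local
maximum point resp.\ a strict local minimum point of $y(x,\cdot)$ and
\[
\iint_{G_x^+(\{\tau\})}q_x<0\qquad\text{resp.}\qquad\iint_{G_x^-(\{\tau\})}q_x>0 .
\]
In the situation of \eqref{formal}, the first integral equals $\gamma(x)$.

\begin{thm}\label{main}
Let $\bar u$ be a weak local minimiser. There is a null set $\Omega_0\subset\Omega$ such that the
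set $\cR$ of all profitable reversals $(x,\tau)$ with $x\notin\Omega_0$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item No point of $\cR$ is a continuity point or a H\"older point of $\bar u$.
\item $\dim\cR\le n$. If $\tau\in W^{1,1}(B)$ for a ball $B\subset\Omega$, then $\nabla\tau=0$
a.e.\ on $\{x\in B:(x,\tau(x))\in\cR\}$. If $n=1$, the times occurring in $\cR$ form a subset of
$\R$ of Hausdorff dimension at most $1/2$.
\end{enumerate}
Assume in addition that the projection of $\cR$ onto $\Omega$ is not a null set.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm,start=3]
\item $\bar u$ has every time regularity $\beta<1/2$ and no time regularity $\beta>1/2$.
\item Let $y_d\in C^2([0,T];L^2(\Omega))$, let $\bar u$ be a local minimiser in $H$, and let
$2\le\theta<4$. Then there are controls $u_k\ne\bar u$ with $u_k\to\bar u$ in $H$, and pairs
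$(p_k,\mu_k)$ satisfying \eqref{adj} and \eqref{core} for the state $Su_k$, such that
\[
J(u_k)-J(\bar u)=o(\|u_k-\bar u\|^\theta),\qquad\|\nu u_k+p_k\|=o(\|u_k-\bar u\|^{\theta-1}).
\]
\end{enumerate}
\end{thm}

The mechanism can be seen in the model $y=-(t-x)^2$ with $n=1$. A bump of height $\eps r^2$ on
$Q_r(0)$ has a control cost of order $\eps^2r^3$. It moves the maximum to $t\approx0$ for all
$|x|\lesssim\sqrt\eps\,r$, and thereby gains $\eps^{3/2}r^3$. The linearisation misses this gain,
because the bump meets the old front only for $|x|\le r^2$. In general no front and no smoothness
are available. We show instead that the gap between the peak values and a time slice of $y$ is
asymptotically a quadratic form of rank at most two, and that this is just enough.

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
Changing the signs of $u,y,y_0,y_d$ and replacing $g(\rho,w)$ by $-g(\rho,-w)$ exchanges maxima
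and minima. So we only treat maxima. Fix a compact interval $I\subset(0,T)$ with rational
endpoints, and put
\[
M(x)=\max_{t\in I}y(x,t).
\]
This function is bounded and continuous on $\Omega$. Let $E$ be the set of all $x$ for which the
maximum is attained at a single point $\tau(x)$, this point is interior to $I$, and
$z(x)=(x,\tau(x))$ is a profitable reversal as well as a continuity point or a H\"older point of
$\bar u$. It suffices to show that $E$ is a null set. Note that $\tau$ is continuous on $E$.

We shall not need the measurability of $E$ or of its subsets. Density points are understood with
respect to outer measure; almost every point of an arbitrary set is a density point of it.
\smallskip

\emph{Step 1: Expansion of the state.} Let $x\in E$ and apply Lemma \ref{regb} at $z(x)$. Taking
$\xi=0$ and $s=\pm r^2$, we see that $c+\tr A_r\to0$. Thus $\tr A_r(x)$ is bounded, and
\begin{equation}\label{expand}
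y(x+\xi,\tau(x)+s)=M(x)+b(x)\cdot\xi+\tfrac12\xi\cdot A_r(x)\xi+o(r^2)
\end{equation}
uniformly for $|\xi|\le r$, $|s|\le r^2$.

We claim that $A_r(x)$ is bounded as $r\to0$ for a.e.\ $x\in E$. Only continuity points need an
argument. Such a point lies in one of countably many cylinders $B\times I'$, with $B$ a ball and
$I'\subset I$ a compact interval, which have two properties: $|\cL y|\le C$ near
$\overline B\times I'$, and for $x'\in B$ the value $M(x')$ is attained only in the interior of
$I'$.

In such a ball, $\Delta M\ge-C$ in the viscosity sense. Indeed, let $\varphi\in C^2$ and let
$M-\varphi$ have a strict local maximum at $x_1\in B$. If $y^\delta$ is a mollification of $y$,
then $y^\delta-\varphi$ has, for small $\delta$, a local maximum at an interior point
$(x_\delta,t_\delta)$ of $B\times I'$, with $x_\delta\to x_1$. There $y^\delta_t=0$ and
$\Delta\varphi\ge\Delta y^\delta=-\cL y^\delta\ge-C$.

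By the $W^{2,\eps}$ estimate \cite[Proposition 3.1]{ASS}, a continuous subharmonic function is
touched from above by a paraboloid, locally, at almost every point. We apply this to $M+C|x|^2$.
For a.e.\ $x\in E\cap B$ and small $\xi$ we get
\begin{multline*}
y(x+\xi,\tau(x))+y(x-\xi,\tau(x))-2M(x)\\
\le M(x+\xi)+M(x-\xi)-2M(x)\le C(x)|\xi|^2 .
\end{multline*}
By \eqref{expand}, $A_r(x)$ is bounded from above. Its trace is bounded, so the claim follows.
\smallskip

\emph{Step 2: The gap between the peaks and a time slice.} For $k\in\mathbb N$ let $E_k$ be the
set of all $x\in E$ such that $A_r(x)$ is bounded as $r\to0$, $|b(x)|\le k$,
$\iint_{G_x^+(\{\tau(x)\})}q_x\le-1/k$, and
\begin{equation}\label{touch}
M(x')\ge M(x)+b(x)\cdot(x'-x)-k|x'-x|^2\qquad\text{for all $x'\in\Omega$.}
\end{equation}
Since $M(x')\ge y(x',\tau(x))$, Step 1 shows that the sets $E_k$ cover almost all of $E$. We fix
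$k$ and assume that $E_k$ is not a null set.

Let $\widetilde M$ be the supremum of the right sides of \eqref{touch} over $x\in E_k$. This
function is finite and semiconvex on $\R^n$, and it equals $M$ on $E_k$. By Alexandrov's theorem
\cite{EG}, it has a second order Taylor expansion almost everywhere. Call $x\in E_k$ \emph{good}
if this expansion exists at $x$ and $x$ is a density point of $E_k$. At a good point we have
$\nabla\widetilde M(x)=b(x)$. The bounded matrices $N_r(x)=\nabla^2\widetilde M(x)-A_r(x)$
therefore satisfy
\begin{equation}\label{gap}
0\le M(x')-y(x',\tau(x))=\tfrac12(x'-x)\cdot N_r(x)(x'-x)+o(r^2)
\end{equation}
uniformly for $x'\in E_k\cap B_r(x)$. As $x$ is a density point, every limit point of $N_r(x)$
for $r\to0$ is positive semidefinite.
\smallskip

\emph{Step 3: For almost every good $x$, some limit point has rank at most two.} We may assume
$n\ge3$. Let $F$ be the set of good points at which all limit points have rank at least three.
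For $x\in F$ and small $r$, three eigenvalues of $N_r(x)$ exceed a positive constant, and the
others are at least $-o(1)$. If $x'\in E_k$ and $z(x')\in Q_r(z(x))$, then \eqref{expand} gives
\[
M(x')-y(x',\tau(x))=y(x',\tau(x'))-y(x',\tau(x))=o(r^2).
\]
By \eqref{gap}, all such $x'$ lie within distance $o(r)$ of an affine subspace of dimension
$n-3$, which depends on $x$ and $r$.

Fix $\vartheta\in(0,1)$. Let $F_j$ be the set of $x\in F$ for which this distance is at most
$\vartheta r$ for all $r\le1/j$. Then $F=\bigcup_jF_j$. For $x\in F_j$ and $r\le1/j$, choose a
maximal $\vartheta r$-separated subset of $z(F_j)\cap Q_r(z(x))$ in the parabolic metric. By
comparing volumes, it has at most $C_n\vartheta^{-(n-3)}\vartheta^{-2}=C_n\vartheta^{1-n}$
points. The cylinders of radius $\vartheta r$ around them cover $z(F_j)\cap Q_r(z(x))$. Iterating
$i$ times, we cover $F_j$ by at most $C(C_n\vartheta^{1-n})^i$ balls of radius $\vartheta^i/j$.
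Their total volume is $O((C_n\vartheta)^i)$. With $\vartheta=1/(2C_n)$ we conclude that every
$F_j$ is a null set.
\smallskip

\emph{Step 4: A consequence of optimality.} For $i,j\in\mathbb N$ let $E_{kij}$ be the set of
$x\in E_k$ such that, with $v=y(x,\cdot)$,
\begin{equation}\label{unif}
\int_0^Tp(x,\cdot)\,(\cV[v+h]-\cV[v])\,dt
\le-\frac1k\Bigl(\max_I(v+h)-M(x)\Bigr)+\frac{\|h\|_\infty}{i}
\end{equation}
for all $h\in C_0$ with $0\le h\le1/j$ and support in $[\tau(x)-1/j,\tau(x)+1/j]$. By Lemma
\ref{spike}, $E_k=\bigcup_jE_{kij}$ for every $i$. Since $E_k$ is not null, there is a good point
$x_0\notin F$ which is a density point of every $E_{kij}$ containing it. Put $t_0=\tau(x_0)$. From
now on $r\to0$ along a sequence for which $N_r(x_0)\to N$, where $N\ge0$ has rank at most two.

We claim that every $\phi\in C_c^\infty(Q_1(0))$ with $\phi\ge0$ and
$\|\cL\phi\|_\infty<\delta_0$ satisfies
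\begin{equation}\label{key}
\frac1k\int_{B_1}\bigl(\phi(\xi,0)-\tfrac12\xi\cdot N\xi\bigr)_+\,d\xi
\le\frac\nu2\int_{Q_1}|\cL\phi|^2 .
\end{equation}
To prove this, put
\[
h_r(x,t)=r^2\phi\Bigl(\frac{x-x_0}{r},\frac{t-t_0}{r^2}\Bigr),\qquad
\omega_r=\cW[y+h_r]-\cW[y].
\]
The control $u_r=\bar u+\cL h_r-\omega_r$ has the state $y+h_r$. The function $\omega_r$ is
$O(r^2)$ and vanishes for $x\notin B_r(x_0)$. Hence $\|u_r-\bar u\|_{L^\infty}\le\delta_0$ for
small $r$, and therefore
\[
0\le(y-y_d,h_r)+\tfrac12\|h_r\|^2-(p,\cL h_r)+(p,\omega_r)+\tfrac\nu2\|\cL h_r-\omega_r\|^2 .
\]
The first two terms and $\|\omega_r\|^2$ are $O(r^{n+4})$. The function $\cL h_r$ is bounded, has
integral zero and is supported in $Q_r(z(x_0))$. Since $z(x_0)$ is a continuity point or a
H\"older point of $p$, it follows that $(p,\cL h_r)=o(r^{n+2})$. Thus
\begin{equation}\label{lower}
\liminf r^{-n-2}(p,\omega_r)\ge-\frac\nu2\int_{Q_1}|\cL\phi|^2 .
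\end{equation}

Now fix $i$, and choose $j$ with $x_0\in E_{kij}$. Let $x=x_0+r\xi\in E_{kij}\cap B_r(x_0)$. For
small $r$, the continuity of $\tau$ on $E$ allows us to use \eqref{unif} with $h=h_r(x,\cdot)$.
The bracket in \eqref{unif} is nonnegative, and it is at least $h_r(x,t_0)+y(x,t_0)-M(x)$.
Together with \eqref{gap} this gives, uniformly in $x$,
\[
r^{-2}\int_0^T(p\,\omega_r)(x,t)\,dt\le
-\frac1k\bigl(\phi(\xi,0)-\tfrac12\xi\cdot N\xi\bigr)_++\frac{\|\phi\|_\infty}{i}+o(1).
\]
Both sides are measurable in $x$ and bounded independently of $r$. The subset of $B_r(x_0)$ on
which the inequality fails is measurable and misses $E_{kij}$, so it has measure $o(r^n)$. We
integrate over $B_r(x_0)$, compare with \eqref{lower} and let $i\to\infty$. This proves
\eqref{key}.
\smallskip

\emph{Step 5: The contradiction.} We apply \eqref{key} to $\eps\phi$ with $\phi$ fixed and
$\eps\to0$. If $n=1$, take $\phi=1$ near the origin. Then the left side is at least
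$c\,\eps^{3/2}$, while the right side is $O(\eps^2)$.

If $n\ge2$, we rotate the coordinates so that $\xi=(\xi',\xi'')\in\R^2\times\R^{n-2}$ and
$\frac12\xi\cdot N\xi\le\Lambda|\xi'|^2$ with some $\Lambda>0$. We use a logarithmic cut-off. Let
$\psi\ge0$ be a test function on the unit cylinder of $\R^2\times\R$ which equals $1$ on the
cylinder of radius $1/2$. Let $\chi\ge0$ be a test function on $\{|\xi''|<1/2\}$ which equals $1$
for $|\xi''|\le1/4$; for $n=2$ let $\chi=1$. Put
\[
\phi_m(\xi,s)=\frac{\chi(\xi'')}{m}\sum_{l=1}^m\psi_l(\xi',s),\qquad
\psi_l(\xi',s)=\psi(2^l\xi',4^ls).
\]
The functions $\cL\psi_l$ have essentially disjoint supports and the same norm in
$L^2(\R^2\times\R)$, while $\sum_l\|\psi_l\|_{L^2}<\infty$. Hence $\int|\cL\phi_m|^2\le C/m$. On
the other hand, $\phi_m(\xi,0)=1$ for $|\xi'|<2^{-m-1}$ and $|\xi''|\le1/4$. For small $\eps$,
\eqref{key} therefore gives
\[
\frac{C\eps^2}{m}\ge\int_{\R^2}(\eps-\Lambda|\xi'|^2)_+\,d\xi'=\frac{\pi\eps^2}{2\Lambda},
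\]
with $C$ independent of $m$. This is false for large $m$. Hence every $E_k$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)--(iv)}]
By (i), $\cR$ is contained in the set $\Sigma$ of Lemma \ref{regc}. This gives $\dim\cR\le n$ and
(iii). The statement for $n=1$ follows because $Q_r$ projects onto a time interval of length
$2r^2$.

A function in $W^{1,1}(B)$ agrees, together with its gradient, with a $C^1$ function outside a
set of arbitrarily small measure \cite{EG}. For the remaining part of (ii) we may therefore
assume that $\tau\in C^1$ and that one partial derivative of $\tau$ is bounded away from zero on
$B$. Then $\{x\in B:(x,\tau(x))\in Q_r(z)\}$ has measure at most $Cr^{n+1}$ for every $z$. Since
$\dim\cR<n+1$, the set $\{x\in B:(x,\tau(x))\in\cR\}$ is null.

For (iv) we use a change of the time variable. This is a classical device; see \cite{CKP} for
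parabolic problems with switching times. Suppose that
$J(u)-J(\bar u)\ge c\|u-\bar u\|^\theta$ near $\bar u$ with some $c>0$. Let
$\psi\in C_c^\infty(0,T)$ and $\varphi_s(t)=t+s\psi(t)$ for small $|s|$. Rate independence gives
$\cW[y\circ\varphi_s]=\cW[y]\circ\varphi_s$, where the composition acts on time. Thus
$y\circ\varphi_s$ is the state of
\[
u_s=\bar u\circ\varphi_s+s\psi'\,(y_t\circ\varphi_s),
\]
and $u_s\to\bar u$ in $H$. With $\vartheta_s=\varphi_s^{-1}$ and norms in $L^2(\Omega)$,
\[
J(u_s)=\frac12\int_0^T\Bigl(\|y-y_d\circ\vartheta_s\|^2
+\nu\|\bar u+s(\psi'\circ\vartheta_s)\,y_t\|^2\Bigr)\vartheta_s'\,dt .
\]
This is a $C^2$ function of $s$ with a local minimum at $0$. Hence
$\|u_s-\bar u\|=O(|s|^{2/\theta})$, and so $\|\bar u\circ\varphi_s-\bar u\|=O(|s|^{2/\theta})$.
Choosing $\psi=1$ on a given compact interval, we find that $\bar u$ has the time regularity
$2/\theta>1/2$. This contradicts (iii).

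Consequently there are $v_k\in H$ with $0<\delta_k=\|v_k-\bar u\|\to0$ and
$J(v_k)-J(\bar u)\le\delta_k^\theta/k$. Fix a closed ball around $\bar u$ on which $\bar u$ is
optimal. Let $u_k$ minimise $J+\lambda_k\|\cdot-v_k\|^2$ on this ball, where
$\lambda_k=4\delta_k^{\theta-2}/k$. Comparison with $v_k$ gives $J(u_k)\le J(v_k)$ and
$\|u_k-v_k\|\le\delta_k/2$. Thus $\delta_k/2\le\|u_k-\bar u\|\le3\delta_k/2$. For large $k$ the
point $u_k$ is interior, so that $J'(u_k;h)\ge(f_k,h)$ for all $h$, with
$f_k=2\lambda_k(v_k-u_k)$. Since $\|f_k\|\le4\delta_k^{\theta-1}/k$, Theorem \ref{strong}
provides the pairs $(p_k,\mu_k)$.
\end{proof}

\begin{rem}\label{newton}
Suppose that the optimality system is written as an equation $\mathcal F(u)=0$ in $H$, in such a
way that $\|\mathcal F(u)\|\le C\|\nu u+p\|$ whenever $(p,\mu)$ satisfies \eqref{adj} and
\eqref{core} at $u$. The usual hypotheses for superlinear convergence \cite{IK} are that
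$\mathcal F$ is Newton differentiable at $\bar u$ and that its Newton derivatives have uniformly
bounded inverses near $\bar u$. They imply $\|u-\bar u\|\le C\|\mathcal F(u)\|$ near $\bar u$,
which is excluded by (iv). This obstruction concerns the optimality system only, not Newton's
method for the state equation.
\end{rem}

\begin{rem}\label{local}
Let $\Uad$ consist of the controls which vanish for $x$ outside an open set
$\Omega_c\subset\Omega$. Then Theorem \ref{adjoint} gives $\nu\bar u=-\one_{\Omega_c}p$, and
\eqref{apriori} still holds. For $x_0\in\Omega_c$ the controls $u_r$ of Step 4 are admissible.
Hence (i) and (ii) remain true for the reversals over $\Omega_c$.
\end{rem}

\begin{rem}
The sign in the definition of a profitable reversal matters. Let $\cV=\cP_\rho$, and consider
only states with $y-\cW[y]>-\rho$. For them $\cW[y](x,t)=(\max_{[0,t]}y(x,\cdot)-\rho)_+$, which
is convex in $y$. If $\bar u$ is strongly stationary and $p\ge0$, then \eqref{adj} and
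\eqref{subd} give $J(u)-J(\bar u)\ge\frac\nu2\|u-\bar u\|^2$ within this class.
\end{rem}

\section{Occurrence of profitable reversals}\label{sec:ex}

We keep $\Uad=H$. We first show that the situation of Theorem \ref{main} (iii) occurs at global
minimisers, for an open set of targets and arbitrarily weak hysteresis. The hypothesis on $\cV$
below holds for the play, for the stop, and for Prandtl--Ishlinskii and Preisach operators with
positive density.

\begin{thm}\label{weak}
Assume that $\kappa((0,\infty))>0$, and that $g'$ is positive on $(0,\infty)\times\R$ or negative
on $(0,\infty)\times\R$. Then there are smooth data $y_0$ and $y_d^0$, a ball $B\Subset\Omega$
and $\eps_0>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item Without hysteresis, the optimal control for the target $y_d^0$ is smooth. For $x\in B$ its
state has a unique maximum point $\tau^0(x)$, and $\tau^0$ is smooth with $\nabla\tau^0\ne0$.
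\item Let $0<\eps\le\eps_0$ and $\|y_d-y_d^0\|_{L^\infty}\le\eps_0$, and let $\bar u$ be any
global minimiser for the operator $\eps\cV$. For a.e.\ $x\in B$ its state has a unique maximum
point $\tau(x)$, and $(x,\tau(x))$ is a profitable reversal.
\item We have $\tau\to\tau^0$ in $L^\infty(B)$ as $\eps\to0$ and $y_d\to y_d^0$ in $L^\infty$,
but $\tau\notin W^{1,1}(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The data.} Fix $x_0\in\Omega$ and $\tau_0\in(0,T)$. Choose a smooth $v$ with $v(0)=0$,
$v'>0$ on $[0,\tau_0)$, $v'<0$ on $(\tau_0,T]$ and $v''(\tau_0)<0$, such that $m=v(\tau_0)$
satisfies $\kappa((0,m))>0=\kappa(\{m\})$. The set
\[
\Theta=\{(\rho,t):t>\tau_0,\ \tfrac12(m-v(t))<\rho<m\}
\]
has positive measure. Hence
\[
\gamma[\pi]=\iint_\Theta\pi(t)\,g'(\rho,m-\rho)
\]
is negative for one of the two functions $\pi(t)=\pm(T-t)$. With this $\pi$, and with
$\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$, put
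\begin{align*}
\tilde y(x,t)&=\chi(x)\Bigl[v(t)+t\,(x-x_0)_1
+\frac{|x-x_0|^2}{2n}\Bigl(v'(t)+\frac{\pi(t)}{\nu}\Bigr)\Bigr],\\
y^0(x,t)&=\tilde y(x,t)+(T-t)\,\beta(t)\,(\cL\tilde y)(x,T).
\end{align*}
Here $\beta$ is a smooth cut-off with $0\le\beta\le1=\beta(T)$. Set
\[
u^0=\cL y^0,\qquad p^0=-\nu u^0,\qquad y_0=y^0(\cdot,0),\qquad y_d^0=y^0-\cL^*p^0 .
\]
Then $p^0(\cdot,T)=0$, so $u^0$ solves the strictly convex problem without hysteresis. We have
$\cL\tilde y(x_0,\cdot)=-\pi/\nu$, and hence $y^0(x_0,\cdot)=v$. If the support of $\beta$ is
small, then $p^0(x_0,\cdot)$ is close to $\pi$, so that $\gamma=\gamma[p^0(x_0,\cdot)]<0$. Since
$\partial_{x_1}\partial_ty^0(x_0,\tau_0)=1$, the implicit function theorem gives (i) on small
balls around $x_0$.
\smallskip

\emph{Convergence.} Let $\eps_k\downarrow0$ and $y_{d,k}\to y_d^0$ in $L^\infty$. Let $u_k$ be
corresponding global minimisers, with states $y_k$ and multipliers $(p_k,\mu_k)$. The cost
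functionals converge uniformly on bounded sets, and the limit is strongly convex. Therefore
$u_k\to u^0$ in $H$ and $y_k\to y^0$ in $Y$. Lemma \ref{rega} applies to $y_k-y^0$ and $p_k-p^0$
with $c_1$ fixed and $c_0\to0$. Thus
\begin{equation}\label{conv}
y_k\to y^0\quad\text{uniformly},\qquad p_k\to p^0\quad\text{in }L^\infty(\Omega;L^2(0,T)).
\end{equation}

\emph{Proof of \textup{(ii)}.} Suppose that (ii) fails for every ball around $x_0$ and every
$\eps_0$. Then we find sequences as above and points $x_k\to x_0$ at which \eqref{core} holds and
the conclusion fails, with $v_k=y_k(x_k,\cdot)\to v$ uniformly and
$p_k(x_k,\cdot)\to p^0(x_0,\cdot)$ in $L^1$. The sets $K_k$ of maximum points of $v_k$ shrink to
$\tau_0$.

Fix $(\rho,t)\in\Theta$. Then $v-\cP_\rho[v]>-\rho$ on $[0,t]$, and the same holds for $v_k$ if
$k$ is large. By \eqref{runmax}, the memory of $v_k$ is then given by $Z^+=K_k$, $Z^-=\emptyset$
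and $\sigma=\min K_k$. Almost every other pair $(\rho,t)$ falls under one of three cases. If
$t<\tau_0$, the set $K_k$ lies in the future. If $\rho>m$, there is no contact near $\tau_0$. If
$t>\tau_0$ and $2\rho<m-v(t)$, the play has moved between $K_k$ and $t$. In each case $Z$ misses
$K_k$ for large $k$. Dominated convergence now gives
\[
\iint_{G^-(K_k)}q_{x_k}=\eps_k(\gamma+o(1)),\qquad\iint_{G^+(K)}q_{x_k}=\eps_k(\gamma+o(1)),
\]
the latter uniformly over nonempty compact $K\subset K_k$.

If $K_k$ has more than one point, we cut it into two nonempty compact parts at a time which is
not an atom of $\mu_{k,x_k}$. Then \eqref{core} yields
\[
\gamma+o(1)\le\eps_k^{-1}\mu_{k,x_k}(K_k)\le2\gamma+o(1),
\]
which is impossible for large $k$. So $K_k$ is a single point, and it is profitable. This
contradiction proves (ii).

The convergence in (iii) follows from \eqref{conv}. After decreasing $\eps_0$, the function
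$\tau$ is therefore not a.e.\ constant on $B$. By Theorem \ref{main} (ii), it does not belong to
$W^{1,1}(B)$.
\end{proof}

Thus weak hysteresis breaks the smooth front $\tau^0$ into a singular one which stays uniformly
close to it. We do not know whether $\tau$ is a step function or has a Cantor-like structure.

Our last example shows that Theorem \ref{main} does not follow from strong stationarity.

\begin{exa}\label{spurious}
Let $\Omega=(0,1)$, $T=3$ and $\cV=g\circ\cP_1$, where $g$ is smooth with bounded derivative,
$g=0$ on $(-\infty,1]$ and $g'>0$ on $(1,\infty)$. Let $\tau(x)=1+x$, and let
$\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1=\chi(\frac12)$. Put
\begin{align*}
\tilde y&=\chi(x)\bigl(3-\tfrac1{10}(t-\tau(x))^2\bigr),\qquad
e(x)=\cL\tilde y(x,3)-g(3\chi(x)-1),\\
y&=\tilde y+(3-t)\beta(t)e(x)+c(x)\,(\tau(x)-t)_+^3\,\psi(t-\tau(x)).
\end{align*}
Here $\beta$ and $\psi$ are standard cut-offs equal to $1$ near $3$ resp.\ $0$, and
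$c\in C_c^\infty(\Omega)$. They are chosen in the order $\beta,c,\psi$, with small supports for
$\beta$ and $\psi$. Where $\chi\le3/5$, we then have $|y|<2$, so that $\cW[y]$ and $q_x$ vanish.
Where $\chi\ge1/2$, the function $y(x,\cdot)$ starts above $1$, increases strictly until
$\tau(x)$, and afterwards stays in $(3\chi-1,3\chi)$. Hence
\[
\cW[y](x,t)=g\bigl(y(x,\min\{t,\tau(x)\})-1\bigr),
\]
which is of class $C^{1,1}$ because $y_t(x,\tau(x))=0$.

Let $u=\cL y-\cW[y]$, $p=-\nu u$ and $y_0=y(\cdot,0)$. Then $p$ vanishes at $t=3$ and near
$\Gamma_T$, and $p-6\nu c\,(\tau-t)_+$ is of class $C^{1,1}$. Condition \eqref{subd} holds with
equality for
\[
\mu_x=q_x\one_{\{t<\tau(x)\}}\,dt+\gamma(x)\delta_{\tau(x)},\qquad
\gamma(x)=g'(3\chi(x)-1)\int_{\tau(x)}^3p\,dt .
\]
The function $\gamma$ is smooth and does not depend on $c$ or $\psi$. We take $c=-\gamma/(6\nu)$.
Then $\cL^*p-\mu$ is bounded, and \eqref{adj} holds with $y_d=y-(\cL^*p-\mu)\in L^\infty$. So
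the Lipschitz continuous control $u$ is strongly stationary; in fact $J'(u;\cdot)=0$.

If $-\chi''(\frac12)$ is large and the support of $\beta$ is small, then
$\int_{3/2}^3u(\frac12,t)\,dt>0$. Thus $\gamma<0$ near $\frac12$, and the reversals on the moving
front $t=1+x$ are profitable there. By Theorem \ref{main}, $u$ is not a weak local minimiser.
\end{exa}

\section{Proofs of the regularity estimates}\label{sec:Reg}

\begin{proof}[Proof of Lemma \ref{rega}]
The semigroup $e^{t\Delta}$ is contractive on $L^\infty(\Omega)$. Its kernel is symmetric and
satisfies
\[
0\le k_t(x,x')\le Ct^{-n/2}e^{-c|x-x'|^2/t},\qquad0<t\le T,
\]
see \cite[Chapters 4 and 6]{Ouh}. For $2<\ell<\infty$, the norm of $t\mapsto k_t(x,x')$ in
$L^\ell(0,T)$ is therefore at most $C|x-x'|^{2/\ell-n}$. Let $\mathcal I_\ell$ be the integral
operator on $\Omega$ with the kernel $|x-x'|^{2/\ell-n}$. Duhamel's formula and H\"older's
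inequality in time give, for $d\in Y_0$,
\begin{equation}\label{duh}
\|d(x,\cdot)\|_\infty\le C\,\mathcal I_\ell\bigl(\|\cL d\|_{L^{\ell'}(0,T)}\bigr)(x).
\end{equation}
We insert this into $(p,\cL d)=\langle\varsigma,d\rangle$. Since $\cL d\in H$ is arbitrary,
duality yields
\begin{equation}\label{dual}
\|p(x,\cdot)\|_{L^\ell(0,T)}\le C\,\mathcal I_\ell(c_0+c_1F)(x).
\end{equation}
Now take $\ell=3$, and apply \eqref{duh} to $d=y-e^{t\Delta}y(\cdot,0)$. Together with
\eqref{dual} we get $F\le C(c_0+\mathcal I_3F)$. Each $\mathcal I_\ell$ is bounded on
$L^\infty(\Omega)$. The kernel of $\mathcal I_3$ is integrable to a power larger than one, so by
Young's inequality some power of $\mathcal I_3$ maps $L^2(\Omega)$ into $L^\infty(\Omega)$.
Iteration gives $\|F\|_{L^\infty}\le C(c_0+\|F\|_{L^2})$, and \eqref{dual} completes the proof.
\end{proof}

In the remaining proofs, $\Phi$ is the heat kernel of $\R^n$, extended by zero for $t\le0$.

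\begin{proof}[Proof of Lemma \ref{regb}]
We use the polynomial approximation scheme of Campanato and Caffarelli, see \cite{CC}. Let
$(x,t)$ be the origin, $f=\cL y-c$, $\ell=n+2$ and $\omega(r)=(\avg_{Q_r}|f|^\ell)^{1/\ell}$. At
a continuity point, $\omega(r)\to0$. At a H\"older point, $\omega(r)$ is bounded by a positive
power of $r$. Indeed,
\[
\omega(r)^{2\ell}\le\avg_{Q_r}|f|\cdot\avg_{Q_r}|f|^{2\ell-1},
\]
and the last factor is $O(r^{-\delta})$ for every $\delta>0$, since $f$ is integrable to every
finite power.

Consider polynomials $P=a+b\cdot\xi+\frac12\xi\cdot A\xi+(c+\tr A)s$. Let $P_r$, with
coefficients $a_r,b_r,A_r$, minimise $r^{-2}\sup_{Q_r}|y-P|$, and let $e(r)$ be the minimum. The
function $y_1=\Phi*(f\one_{Q_r})$ satisfies $|y_1|\le Cr^2\omega(r)$ on $Q_r$. The function
$y_2=y-P_r-y_1$ is caloric in $Q_r$. For $\vartheta\le1/2$, its Taylor polynomial of parabolic
degree two, which is caloric, approximates it on $Q_{\vartheta r}$ up to
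$C\vartheta^3\sup_{Q_r}|y_2|$. Thus
\[
e(\vartheta r)\le C\vartheta\,e(r)+C\vartheta^{-2}\omega(r).
\]
We choose $C\vartheta\le1/2$ and note that $r^2e(r)$ is nondecreasing. It follows that
$e(r)\to0$, and that at a H\"older point $e(r)$ is bounded by a positive power of $r$.

For $r/2\le r'\le r$ we have $|P_r-P_{r'}|\le2r^2e(r)$ on $Q_{r'}$. Hence
$|b_r-b_{r'}|\le Cre(r)$ and $|A_r-A_{r'}|\le Ce(r)$. Summing over dyadic scales, we find that
$b_r=b+o(r)$ for some $b$, and that $A_r$ is bounded at a H\"older point. Finally,
$a_r=y(0)+o(r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{regc}]
Let $Q\subset\Omega_T$ be a compact cylinder. The function $p$ differs from the convolution of
the finite measure $\varsigma$ with $\Phi(x,-t)$ by a solution of the backward heat equation,
which is smooth in $\Omega_T$. We have
$\|\Phi(\cdot,t+s)-\Phi(\cdot,t)\|_{L^1(\R^n)}\le C\min\{1,s/t\}$ for $s,t>0$. Therefore, for
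small $|s|$,
\begin{equation}\label{Lone}
\|p(\cdot,\cdot+s)-p\|_{L^1(Q)}\le C|s|\log(1/|s|).
\end{equation}
Interpolation with $L^\ell$ for large $\ell$ gives every time regularity $\beta<1/2$.

Fix a small $\delta>0$. For small dyadic $r$, put $R=r^{1-\delta}$ and
\[
p_r(x,t)=R^{-2}\int_0^{R^2}p(x,t+s)\,ds .
\]
Near $Q$ we have $|\cL^*p_r|\le CR^{-2}$. Taking $\ell\ge4/\delta$, we also have
$|p_r|\le CR^{-2/\ell}\le Cr^{-\delta/2}$. For $z\in Q$, the interior Lipschitz estimate in the
parabolic metric on $Q_R(z)$ shows that the oscillation of $p_r$ on $Q_r(z)$ is at most
$C(r/R)r^{-\delta/2}=Cr^{\delta/2}$. Define
\[
\Sigma_r=\{z\in Q:\avg_{Q_r(z)}|p-p_r|>r^\delta\}.
\]
If $z\in Q$ lies in only finitely many $\Sigma_r$, then the mean oscillation of $p$ on $Q_r(z)$
is $O(r^{\delta/2})$. Summing over dyadic scales, we see that $z$ is a H\"older point. Hence
every point of $\Sigma\cap Q$ lies in infinitely many $\Sigma_r$.

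Let $Q'=\Omega'\times I'$ be a slightly larger compact cylinder. By \eqref{Lone},
$\|p-p_r\|_{L^1(Q')}\le Cr^{2-3\delta}$. A maximal disjoint family of cylinders $Q_r(z)$ with
$z\in\Sigma_r$ thus has at most $Cr^{-n-4\delta}$ members. The cylinders of radius $2r$ with the
same centres cover $\Sigma_r$. It follows that $\dim(\Sigma\cap Q)\le n+4\delta$. Since $\delta$
and $Q$ are arbitrary, (i) is proved.

Now let $p$ have a time regularity $\beta>1/2$, and put $f_r(x)=\int_{I'}|p-p_r|^2\,dt$. Then
$\int_{\Omega'}f_r\,dx\le Cr^{4\beta(1-\delta)}$. If $(x,t)\in\Sigma_r$, the Cauchy--Schwarz
inequality gives $\avg_{B_r(x)}f_r\ge r^{2+2\delta}$. By Chebyshev's inequality, the projection
of $\Sigma_r$ onto $\Omega$ has measure at most $Cr^{4\beta(1-\delta)-2-2\delta}$. For small
$\delta$ the exponent is positive, and the Borel--Cantelli lemma gives (ii).
\end{proof}

\end{document}
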